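\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\title{Simultaneous Impacts Yield Smoothly Forced\\ Mechanical Systems With No Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rigid mechanical systems in which two or more contacts can close at the same instant, as they do in legged locomotion, in grasping, and in chains of colliding bodies.
Such systems are known to depend discontinuously on initial conditions.
We show that they can fail to have any solution, although all data are smooth and impulsive forces are allowed.
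For a point mass in the corner of a room, with any Coulomb coefficient $0<\mu<1$, we construct a $C^\infty$ force for which the Moreau--Stewart equations have no solution on any time interval.
This answers the multi--contact existence problem negatively for smooth data.
Without friction, we show that the defect cannot be repaired by changing the impact law: in an obtuse planar wedge with plastic walls there are two smooth time--dependent forces, one of which defeats any given deterministic rule for simultaneous impact.
A similar conclusion holds for curved constraints and for restitution coefficients below one whenever the order of two impacts affects their outcome.
For plastic impacts this shows that the known angle condition for existence is also necessary.
Under that condition we prove that the flow through any number of simultaneous touchdowns has a continuous piecewise--linear first--order approximation, and we compute it.
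\end{abstract}

\section{Introduction}\label{sec:intro}

We study the motion of a rigid mechanism through a simultaneous impact.
Two feet of a trotting robot land together; a rocking block falls onto its base; a ball strikes a row of other balls.
When simultaneous events only switch the vector field, and are crossed transversally, Burden, Sastry, Koditschek and Revzen~\cite{BSKR} proved that they do no harm: there is a flow, it is Lipschitz and piecewise--differentiable, and its Bouligand (B--)derivative can be computed~\cite{CRB}.
Their motivating application, legged locomotion, leaves this class once contacts are rigid.
Velocities then jump, and the outcome of two nearly simultaneous impacts may depend on their order~\cite{Ballard}.
The usual response is to supply a rule for the exactly simultaneous case and to accept a discontinuous flow; see~\cite{Brogliato} for a survey of such rules.
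This presumes that the resulting equations have solutions.

The known existence theorems carry restrictions.
Without friction, Ballard~\cite{Ballard} proved existence and uniqueness for general impact laws when all data are \emph{analytic}.
For $C^\infty$ data uniqueness fails already with one contact~\cite{Bressan,Schatzman,Ballard}.
Paoli~\cite{Paoli05,Paoli10} proved continuous dependence and existence results for Moreau's plastic impact law~\cite{Moreau} without analyticity, provided that no two constraints meet at an \emph{obtuse} angle in the kinetic metric.
With Coulomb friction, existence theorems for a \emph{single} contact are due to Monteiro Marques~\cite{MM}, to Stewart~\cite{Stewart98}, who thereby resolved Painlev\'e's paradox by admitting impulsive forces, and to Ballard and Basseville~\cite{BB}.
The extension to several contacts is among the open problems discussed in~\cite{Stewart00}.
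First--order approximations of the flow through simultaneous rigid impacts have been obtained for \emph{orthogonal} constraints~\cite{PB}.

We show that the restrictions in the existence theorems are not artifacts of the proofs.
\begin{itemize}
\item In an obtuse wedge with plastic walls, no deterministic impact law has solutions for all smooth forces $f(t)$ (Theorem~\ref{thm:wedge}).
\item For any smooth frictionless system with restitution $e<1$, a corner at which order matters defeats every continuous, homogeneous, inelastic law, once the force may depend on one additional free coordinate (Theorem~\ref{thm:order}).
\item With any friction coefficient $0<\mu<1$, the Moreau--Stewart equations for a point mass between two perpendicular walls have no solution for a suitable smooth force (Theorem~\ref{thm:friction}).
\item If no two constraints are obtuse, the plastic flow is B--differentiable through simultaneous touchdowns, with an explicit saltation formula (Theorem~\ref{thm:salt}).
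\end{itemize}
Together with Paoli's theorem, these results characterize the frictionless plastic systems that always have solutions (Corollary~\ref{cor:dich}).
We know of no earlier example of nonexistence with smooth data, independent constraints, a pointed friction cone, and impulses allowed.
Existence for Moreau's law without an angle condition has in fact been asserted in~\cite{BL,BV}.
As far as we can tell, our wedge satisfies the hypotheses made there, in which case those statements need either the angle condition or a weaker reading of the impact law at corners.

The three counterexamples share one idea.
The force throws the system at the corner infinitely often, at times that decrease to the initial time.
If a throw ends in the ``wrong'' way, every later throw misses the corner slightly and ends in the ``right'' way.
If no earlier throw went wrong, the current one hits the corner exactly, and the impact law makes it go wrong.
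No history is consistent with both rules.
The logic is that of Benardete's paradoxes of a sequence with no first member~\cite{Benardete}, and forces made of shrinking cycles go back to the examples of nonuniqueness cited above.

Section~\ref{sec:prelim} fixes the model and proves two estimates.
Section~\ref{sec:noflow} treats frictionless corners and Section~\ref{sec:friction} treats friction.
Section~\ref{sec:flow} derives the B--derivative at non--obtuse corners, Section~\ref{sec:app} applies the results to two familiar mechanisms, and Section~\ref{sec:disc} discusses their scope.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the standard frictionless model, following~\cite{Moreau,Ballard}, and record two elementary estimates that hold whatever rule is used at corners.

\subsection{Notation}
We write $\be_j$ for the standard basis vectors, $\ones$ for the vector of ones, and $|w|_A^2=w^\top Aw$.
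Inequalities between vectors are componentwise, and \emph{smooth} means $C^\infty$.
A function $w$ of bounded variation is taken right--continuous, so $w=w^+$; its left limit is $w^-$ and its derivative is the measure $dw$.

\subsection{Mechanical Systems Subject to Unilateral Constraints}
A system consists of an open set of configurations $q\in\R^d$, a smooth positive definite mass matrix $M(q)$, and smooth constraints $a_j(q)\ge0$.
Constraint (or \emph{wall}) $j$ is \emph{active} where $a_j=0$, and the gradients of the active constraints are assumed independent.
The system is \emph{flat} if $M$ is constant and the $a_j$ are affine.
We set
\[
G_{ij}(q)=Da_i(q)\,M(q)^{-1}Da_j(q)^\top ,
\]
and call two active constraints \emph{obtuse} if $G_{ij}>0$.
This means that the wedge between them is wider than a right angle in the kinetic metric.
Fix a restitution coefficient $e\in[0,1)$; impacts are \emph{plastic} if $e=0$.

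\begin{definition}
Given a smooth force $f(t,q,v)$, including Coriolis terms, a \emph{weak motion} is a Lipschitz curve $q(t)$ with all $a_j(q)\ge0$ whose velocity $v$ has bounded variation and satisfies
\begin{equation}\label{eq:dyn}
M(q)\,dv=f(t,q,v)\,dt+\sum_j Da_j(q)^\top d\lambda_j .
\end{equation}
Here $\lambda_j$ is a nonnegative measure concentrated on the times when wall $j$ is active.
We require $|v^+|_M\le|v^-|_M$ at all times, and $Da_jv^+=-e\,Da_jv^-$ whenever wall $j$ is the only active wall.
\end{definition}

\begin{definition}
An \emph{impact law} is any function $\Delta(q,v^-)$ defined at states with two or more active walls.
A \emph{$\Delta$--motion} is a weak motion with $v^+=\Delta(q,v^-)$ at all such states.
The law is \emph{regular} if it is continuous on each set of states with a given active set, is positively homogeneous in $v^-$, and satisfies for some $\kappa>0$
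\begin{equation}\label{eq:carnot}
|v^-|_M^2-|v^+|_M^2\ge\kappa\,|v^+-v^-|_M^2 .
\end{equation}
\end{definition}

\emph{Moreau's law} is $v^+=v_T-e\,v_N$, where $v_T$ is the $M$--orthogonal projection of $v^-$ onto the cone of admissible velocities and $v_N=v^--v_T$.
It is regular with $\kappa=(1-e)/(1+e)$, and impacts on a single wall satisfy~\eqref{eq:carnot} with the same constant.
For $e=0$, Moreau's law says that $\lambda_j$ gives no mass to the times when $Da_jv^+>0$.

Near a configuration $\rho$ we use \emph{adapted coordinates} $q=(x,z)$, centered at $\rho$, in which $x$ lists the constraint functions active at $\rho$ (the \emph{gaps}) and $M(\rho)$ is block diagonal.
Prescribing $f$ near $\rho$ is the same as prescribing the \emph{free acceleration} $u=(u_x,u_z)$ in these coordinates, and the gaps obey
\begin{equation}\label{eq:gaps}
d\dot x=u_x\,dt+G(q)\,d\lambda .
\end{equation}
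In a flat system $x$ and $z$ decouple.

\subsection{Two Estimates}

\begin{lemma}[one--sided bound]\label{lem:one}
Let $w$ be a scalar function of bounded variation and $r$ a nonnegative measure with $dw\le r$ on the set $\{w>0\}$.
Then $w(t)\le\max\{w(s),0\}+r((s,t])$ for $s<t$.
\end{lemma}
\begin{proof}
Assume $w(t)>0$.
If $w>0$ on $[s,t]$, integrate $dw$ over $(s,t]$.
Otherwise let $t'$ be the supremum of the times in $[s,t]$ at which $w\le0$.
If $w(t')\le0$, integrate over $(t',t]$.
If $w(t')>0$, then $t'>s$ and $w^-(t')\le0$, and we integrate over $[t',t]$.
\end{proof}

\begin{lemma}[speed and lift--off]\label{lem:speed}
Consider a weak motion in adapted coordinates.
\begin{enumerate}
\item[(a)] The speeds $|v|_M$ and $|\dot x|_{G^{-1}}$ never jump up, and grow at rate at most $C(|u|+|v|^2)$.
\item[(b)] Let $X(t)$ be a smooth curve with $\ddot X=u_x$ and $\dot X\ge0$ on an interval.
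If $G$ is constant, then $|\dot x-\dot X|_{G^{-1}}$ is nonincreasing there.
For any $G$, if $\dot x=\dot X$ at the start of the interval, then $\dot x=\dot X$ throughout.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a bar denote the mean of the two one--sided limits, so that $d|w|_A^2=2\bar w^\top A\,dw+w^\top(dA)w$ for Lipschitz $A$.
Whenever $x_j=0$ we have $\dot x_j^-\le0\le\dot x_j^+$.
Hence the work measure $\bar{\dot x}\cdot d\lambda$ has no non--atomic part.
Each of its atoms equals the jump of $\frac12|v|_M^2$, which is also the jump of $\frac12|\dot x|^2_{G^{-1}}$.
So the work is nonpositive, which gives (a).
For (b), note that $d(\dot x-\dot X)=G\,d\lambda$ and $(\bar{\dot x}-\dot X)\cdot d\lambda\le0$, and apply Gronwall's inequality.
\end{proof}

\section{Frictionless Corners Without a Flow}\label{sec:noflow}

In this section we construct smooth forces that admit no motion.
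Section~\ref{sec:cycles} sets up the sequence of time intervals used in all the constructions.
Section~\ref{sec:wedge} treats the plastic wedge.
Section~\ref{sec:settle} shows that a pressing force brings a system to rest in a corner in finite time, and Section~\ref{sec:order} uses this to treat general systems.

\subsection{Cycles}\label{sec:cycles}
Put $s_k=2^{-k}$, $\delta_k=s_k-s_{k+1}$, and $\eps_k=2^{-k^2}$.
\emph{Cycle $k$} is the time interval $[s_{k+1},s_k]$, so cycle $k$ is followed by cycle $k-1$.
In \emph{cycle units}, time is $\tau=(t-s_{k+1})/\delta_k\in[0,1]$, velocities are divided by $\eps_k$, positions by $\eps_k\delta_k$, and accelerations by $\eps_k/\delta_k$.
Primes on profiles denote $d/d\tau$, and $o(1)$ refers to $k\to\infty$.

We specify a force by giving its profile on each cycle in cycle units; the force is zero at all other times.
The profiles will vanish to infinite order at $\tau=0$ and $\tau=1$, and each of their derivatives will be bounded independently of $k$.
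Since $\eps_k\delta_k^{-N}\to0$ for every $N$, the resulting force is smooth, including at $t=0$.
Since $\sum_{j>k}\eps_j=o(\eps_k)$, Lemma~\ref{lem:speed}(a) shows that
\begin{equation}\label{eq:enter}
\text{a motion at rest at the origin at $t=0$ enters cycle $k$ with state $o(1)$ in cycle units.}
\end{equation}

\subsection{The Plastic Wedge}\label{sec:wedge}

\begin{theorem}[obtuse wedge]\label{thm:wedge}
Consider a flat system with $e=0$, and a configuration $\rho$ at which exactly two walls are active and obtuse.
There are smooth forces $f^+(t)$ and $f^-(t)$ with the following property.
For every impact law $\Delta$, at least one of them admits no $\Delta$--motion from rest at $\rho$ on any interval $[0,T)$, $T>0$.
For Moreau's law, $f^-$ admits none.
\end{theorem}

\subsubsection{Construction of the forces}
We take $u_z=0$, so $z\equiv0$, and rescale the gaps so that
\[
G=\begin{bmatrix}1&g\\ g&1\end{bmatrix},\qquad 0<g<1 .
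\]
Put $\omega=g/2$ and $w=-(1,\omega)$.
An impact on wall 1 turns the velocity $w$ into $(0,g-\omega)$.
An impact on wall 2 followed by one on wall 1 turns it into $(0,g-g^2\omega)$.
We label these outcomes by $\sigma=+$ and $\sigma=-$.
The impulse delivered by wall 2 is $J^+=0$ or $J^-=\omega$, and the outcome is $(0,o^\sigma)$ with $o^\sigma=g-\omega+(1-g^2)J^\sigma$.

Choose smooth functions $X=(X_1,X_2)$, $P$, $Z$ on $[0,1]$ such that:
\begin{itemize}
\item $X_1=0$ on $[0,\frac12]$, $X_1>0$ on $(\frac12,1)$, and $X_1''>0$ just to the right of $\frac12$;
\item $X_2$ vanishes to infinite order at $0$, $X_2''>0$ on $(0,\frac14]$, and $X_2>0$ on $(0,1)$;
\item $X=(\tau-1)w$ near $\tau=1$;
\item $P\ge0$ is nonzero and supported in $(\frac14,\frac12)$;
\item $Z\ge0$, $Z=\tau$ on $[0,\frac14]$, and $Z=0$ on $[\frac12,1]$.
\end{itemize}
With $\theta_k=o^\sigma\eps_{k+1}/\eps_k=o(1)$, define $f^\sigma$ by the profiles
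\[
u_x=X''+\theta_kZ''\be_2-P\,G\be_1 .
\]
The curve $x^*$ given on cycle $k$ by $X+\theta_kZ\be_2$ is a weak motion for $f^\sigma$.
In each cycle it is pressed against wall 1, lifts off, and flies into the corner at time $s_k$ with velocity $\eps_kw$.
It leaves with velocity $\eps_k(0,o^\sigma)$.

\subsubsection{Every weak motion hits the corner}

\begin{lemma}[forced outcome]\label{lem:forced}
Every weak motion for $f^\sigma$ that starts at rest at $\rho$ has, for all large $k$,
\[
x(s_k)=0,\qquad \dot x^-(s_k)=\eps_kw,\qquad \lambda_2(\{s_k\})=\eps_kJ^\sigma .
\]
\end{lemma}
\begin{proof}
The coordinate $y=x_2-gx_1$ is not affected by wall 1.
Let $\eta=y-y^*$ be its deviation from the value along $x^*$.
Then $d\dot\eta=(1-g^2)(d\lambda_2-d\lambda_2^*)$, so $\eta$ is affine between the times at which either motion receives an impulse from wall 2.

\emph{Step 1: the approach.}
By~\eqref{eq:enter} and Lemma~\ref{lem:speed}(b), the state at $\tau=\frac14$ in cycle $k$ is within $o(1)$ of that of $X$.
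From then until wall 2 is next touched, $\eta$ equals an affine function $\eta_k(t)$, whose value and slope are $o(1)$ in cycle units.
On $[\frac14,\frac12]$ we have $x_2\ge y=X_2+o(1)>0$, so only wall 1 can act, and $d\dot x_1=-P\,d\tau+d\lambda_1$.
Since $P\neq0$, wall 1 is reached before $\tau=\frac12$.
By Lemma~\ref{lem:one}, $x_1$ then remains zero until $\tau=\frac12$.
After that the force lifts it off, and $x=X+\eta_k\be_2$ until the next contact, which occurs at $\tau=1-o(1)$.
Near that time the force vanishes and the motion follows the affine trajectory
\[
x^{\rm in}(t)=\eps_k(t-s_k)\,w+\eta_k(t)\,\be_2 .
\]

\emph{Step 2: the passage.}
Put $\alpha_k=\eta_k(s_k)$.

If $\alpha_k>0$, the motion hits wall 1 alone at time $s_k$, and leaves with $\dot x_2=\eps_k(g-\omega+o(1))>0$.

If $\alpha_k<0$, it hits wall 2 alone shortly before $s_k$ and then follows $x^{\rm in}-x_2^{\rm in}\,G\be_2$.
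The first component of this affine trajectory is positive at the impact and equals $-g\alpha_k>0$ at $s_k$.
So the motion slides along wall 2 until $s_k$ without further impulses, and $y=y^{\rm in}-(1-g^2)x_2^{\rm in}$.

If $\alpha_k=0$, the motion hits the corner at time $s_k$.

In all three cases $\dot x_2^+(s_k)\ge0$.
During the first quarter of cycle $k-1$ the force strictly increases $\dot x_2$, and no reaction decreases it because $g>0$.
Hence wall 2 is not touched during that quarter, and $\eta=\eta_{k-1}$ from time $s_k$ on.
Therefore
\begin{equation}\label{eq:rec}
\begin{aligned}
\eta_{k-1}(t)&=\eta_k(t)-(1-g^2)J^\sigma\eps_k(t-s_k)&&\text{if }\alpha_k>0,\\
\eta_{k-1}(t)&=g^2\eta_k(t)+(1-g^2)(\omega-J^\sigma)\eps_k(t-s_k)&&\text{if }\alpha_k<0,\\
\eta_{k-1}(s_k)&=0&&\text{if }\alpha_k=0 .
\end{aligned}
\end{equation}

\emph{Step 3: the recursion has only the zero solution.}
Put $c=1$ for $\sigma=+$ and $c=g^2$ for $\sigma=-$.
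If $\sigma\alpha_k>0$, then~\eqref{eq:rec} gives $\eta_{k-1}=c\,\eta_k$.
It follows that $\sigma\alpha_k>0$ cannot hold for all $k\ge k_0$.
Indeed, we would have $\eta_{k_0}=c^{\,k-k_0}\eta_k$, which tends to zero uniformly on $[0,1]$, whereas $\alpha_{k_0}\ne0$.

Call $k$ \emph{safe} if $\sigma\alpha_k>0$ and $\sigma\dot\eta_k\ge0$.
For large $k$, the index $k-1$ is safe in each of the following cases.
\begin{enumerate}
\item[(i)] $k$ is safe. Then $\eta_{k-1}=c\,\eta_k$.
\item[(ii)] $\sigma\alpha_k<0$. Then $\sigma\eta_{k-1}$ has slope $((1-g^2)\omega+o(1))\eps_k$ and value $o(\eps_k\delta_k)$ at $s_k$.
\item[(iii)] $\alpha_k=0$ and $\sigma\alpha_{k-1}>0$. Then $\eta_{k-1}(s_k)=0$.
\end{enumerate}
If there were arbitrarily large safe indices, then by (i) all large indices would be safe, which we have just excluded.
So (ii) and (iii) fail for large $k$.
That is, $\sigma\alpha_k\ge0$, and $\alpha_k=0$ implies $\alpha_{k-1}=0$.
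Since $\alpha_k=0$ for arbitrarily large $k$, it follows that $\alpha_k=0$ for all large $k$.
Then $\eta_k$ vanishes at both $s_{k+1}$ and $s_k$, so $\eta\equiv0$ near $t=0$.
This gives $x^{\rm in}=\eps_k(t-s_k)w$ and $\lambda_2=\lambda_2^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Suppose both forces admit $\Delta$--motions.
For large $k$, both motions reach the state $(\rho,\eps_kw)$ at time $s_k$, so they undergo the same velocity jump.
The jump determines the impulses, which contradicts $J^+\ne J^-$.
Moreau's law sends $w$ to $(0,g-\omega)$ with no impulse from wall 2, so it admits no motion for $f^-$.
\end{proof}

\begin{remark}
The proof uses only that $\eps_{k+1}/\eps_k\to0$ and that the force is smooth.
If the profiles are Gevrey of order $s>1$ and $\eps_k=\exp(-2^{Nk})$, the forces are Gevrey of order $s+1/N$.
So analyticity in Ballard's existence theorem cannot be relaxed to any Gevrey class of order greater than one.
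\end{remark}

\subsection{Settling in Finite Time}\label{sec:settle}

\begin{lemma}[settling]\label{lem:settle}
Given a positive definite matrix $G_0$, a vector $p_0>0$, and $\kappa>0$, there are $\gamma,C>0$ with the following property.
Let $x\ge0$ have a derivative of bounded variation on $[s,s')$ and satisfy
\[
d\dot x=G(t)\,(d\lambda-p(t)\,dt),
\]
with $\lambda_j\ge0$ concentrated on $\{x_j=0\}$.
Suppose that $G$ is symmetric and Lipschitz with total variation at most $\gamma$, that $|G-G_0|\le\gamma$ and $|p-p_0|\le\gamma$, and that the jumps of $\dot x$ satisfy~\eqref{eq:carnot} in the norm $|\cdot|_{G^{-1}}$.
Then $x(t)=0$ for all $t\in[s,s')$ with $t\ge s+C(|\dot x(s)|+|x(s)|^{1/2})$.
\end{lemma}
\begin{proof}
Let $E=\frac12|\dot x|_{G^{-1}}^2+p_0\cdot x$.
We claim that there are $T,\gamma>0$ and $\theta<1$ such that
\[
E(t)\le r^2\quad\Longrightarrow\quad E(t+Tr)\le\theta^2r^2
\]
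whenever $t+Tr<s'$.
Iterating the claim shows that $E$ vanishes at time $s+T\sqrt{E(s)}/(1-\theta)$.
Applying it again with arbitrarily small $r$ shows that $E$ stays zero.

By scaling we may take $t=0$ and $r=1$.
If the claim fails for a given $T$, there is a sequence of solutions with $\gamma\to0$, $E(0)\le1$, and $\liminf E(T)\ge1$.
Up to an error that tends to zero, $E$ changes only through its downward jumps.
Hence $E\to1$ uniformly on $[0,T]$, and by~\eqref{eq:carnot} the largest jump of $\dot x$ tends to zero.
Integrating the equation shows that the masses of the measures $\lambda_j$ are bounded.

Reparametrize each solution by $t+\sum_j\lambda_j((0,t])$, interpolating linearly across jumps.
The functions $t$, $x$, $V=\dot x$ and $\Lambda=\lambda((0,t])$ of the new parameter are uniformly Lipschitz, so a subsequence converges uniformly.
When wall $j$ acts, $x_j=0$ and $|V_j|$ is at most the size of the current jump.
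The limit therefore satisfies, almost everywhere,
\[
V'=G_0(\Lambda'-p_0t'),\qquad x_j\Lambda_j'=V_j\Lambda_j'=0,\qquad \tfrac12|V|^2_{G_0^{-1}}+p_0\cdot x=1,
\]
where primes refer to the new parameter.
Since $V_j'=0$ almost everywhere on $\{V_j=0\}$, we have $\Lambda'\cdot V'=0$, and so
\[
|V'|_{G_0^{-1}}^2=-t'\;p_0\cdot V' .
\]
Since $(x,V)\ne0$, some $\Lambda_j'$ vanishes, and therefore $|V'|^2_{G_0^{-1}}\ge c\,t'^2$ with $c=c(G_0,p_0)>0$.
Thus $p_0\cdot V'\le-ct'$; where $t'=0$ this holds because $V'=0$.
So $p_0\cdot V$ decreases by at least $cT$.
As $|V|^2_{G_0^{-1}}\le2$, this is impossible for large $T$.
\end{proof}

\begin{remark}
The failure in Theorem~\ref{thm:wedge} is not confined to one initial state.
Let $d=2$ and let $\Delta$ be regular.
Precede the force that admits no motion by a long press $u_x=-P(t)G\ones$ at negative times, with $P$ smooth, equal to one on a long interval, and then decreasing to zero.
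By Lemma~\ref{lem:settle}, every motion from a prescribed bounded set of states comes to rest in the corner.
It stays there while $P$ decreases, since $\frac12|\dot x|_{G^{-1}}^2+P\,\ones\cdot x$ cannot increase.
None of these motions continues past $t=0$.
\end{remark}

\subsection{Order--Dependent Corners}\label{sec:order}

We now allow curved constraints, variable inertia, and any $e\in[0,1)$.
Let exactly two walls be active at $\rho$.
An impact on wall $j$ alone acts on gap velocities $V\in\R^2$ by
\[
R_jV=V-(1+e)\,V_j\,G(\rho)\be_j/G_{jj}(\rho).
\]
Given $w<0$, apply $R_1$ and $R_2$ alternately, starting with $R_j$, for as long as the component belonging to the next wall is negative.
If this process stops because that component is strictly positive, we denote the result by $o^j(w)$.

\begin{definition}
The corner $\rho$ is \emph{order--dependent} if, for some $w<0$, the outcomes $o^1(w)$ and $o^2(w)$ both exist and differ.
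\end{definition}

Every obtuse corner is order--dependent.
To see this, normalize $G(\rho)$ as in Section~\ref{sec:wedge} and take $w=-(1,\omega)$ with $\omega>0$ small.
Then $o^1=R_1w$ and $o^2=R_1R_2w$, and the values of $V_2-gV_1$ at these two vectors differ by $(1-g^2)(1+e)\omega$.

\begin{theorem}[order--dependent corner]\label{thm:order}
Let $\rho$ be an order--dependent corner and $\Delta$ a regular impact law.
Adjoin to the system one unconstrained unit mass, which plays no part in impacts.
Then there is a smooth force, depending on time and state, for which the enlarged system has no $\Delta$--motion from rest at $\rho$ on any interval $[0,T)$, $T>0$.
\end{theorem}
\begin{proof}
Let $m$ be the velocity of the added mass; it will record whether a throw has gone wrong.
Let $o^\Delta$ be the gap component of $\Delta(\rho,(w,0))$.
It differs from at least one of $o^1,o^2$, and after relabeling the walls we may assume $o^\Delta\ne o^1$.

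\emph{Construction.}
Choose the following smooth functions.
\begin{itemize}
\item $P\ge0$ is supported in $(0,\frac14)$. It rises to $1$ before a small time $\tau_0$, equals $1$ until $\tau=\frac18$, and then decreases to $0$.
\item $X:[0,\frac34]\to\R^2$ is zero on $[0,\frac14]$ and positive on $(\frac14,\frac34)$, with $X'\ge0$ just after $\frac14$. It satisfies $X(\frac34)=0$, $X'(\frac34)=w$, and $X''=\ones$ near $\frac34$.
\item $U=X''$ on $[0,\frac34]$, $U=\ones$ on $[\frac34,\frac78]$, and $U=0$ near $1$.
\item $B=0$ on $[0,\frac38]$ and $B=1$ on $[\frac12,1]$.
\item $\psi\ge0$ is nonzero and supported in $(\frac{13}{16},\frac78)$.
\item $\chi\ge0$ on $\R^2$ has bounded derivatives, vanishes near $o^1$, and is positive near $o^\Delta$.
\end{itemize}
In cycle $k$ we prescribe the profiles
\[
u_x=U-P\,G(q)\ones+m\,B''\be_2,\qquad u_z=0,
\]
and, in the original units,
\[
\dot m=\exp(-1/\eps_k)\,\psi(\tau)\,\chi\big(\dot x/\eps_k-(\tau-\tfrac34)\ones\big).
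\]
The exponential factor makes every derivative of the right side tend to zero as $k\to\infty$.
After a cutoff away from $\rho$, this defines a smooth force.

\emph{One cycle.}
Suppose a $\Delta$--motion exists.
Then $m$ is continuous and nondecreasing with $m(0)=0$.
It is constant during $\tau\in[0,\frac34]$ of cycle $k$; call this value $m_k$, so that $m_k=o(1)$.

By~\eqref{eq:enter} and Lemma~\ref{lem:speed}(a), the state at $\tau_0$ is $O(\tau_0)+o(1)$.
If $\tau_0$ is small, Lemma~\ref{lem:settle} gives $x=\dot x=0$ before $\tau=\frac18$.
While $P$ decreases, the quantity $E=\frac12|\dot x|^2_{G^{-1}}+P\,\ones\cdot x$ satisfies $dE\le CE\,d\tau$, so it stays zero.
By Lemma~\ref{lem:speed}(b) the system then lifts off, and
\[
x=X+m_kB\be_2
\]
until the next contact.

\emph{Case $m_k>0$.}
The motion hits wall 1 alone at $\tau=\frac34$, with gap velocity $w$ and $x_2=m_k$.
After an impact on one wall alone, the acceleration $\ones$ opens that gap at once.
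So the next impact, if there is one, is on the other wall alone.
It occurs within time $o(1)$ if the corresponding velocity component is negative and bounded away from zero.
Since $G(q)=G(\rho)+o(1)$, the impacts follow the finite sequence that defines $o^1$.
Afterwards the gap velocity is $o^1+(\tau-\frac34)\ones+o(1)$ up to $\tau=\frac78$.
Hence $m$ is constant during cycle $k$.

\emph{Case $m_k=0$.}
The motion hits the corner at $\tau=\frac34$ with gap velocity $w$.
Reactions do not affect the momentum $(Mv)_z$, whose derivative is $O(|q||u|+|v|^2)$ because $M(\rho)$ is block diagonal and $u_z=0$.
Thus $\dot z=o(\eps_k)$.
By continuity and homogeneity of $\Delta$, the outgoing gap velocity is $o^\Delta+o(1)$.
By Lemma~\ref{lem:speed}(b) the motion is then free up to $\tau=\frac78$.
Hence $m$ strictly increases during cycle $k$.

\emph{Conclusion.}
The second case shows that $m$ cannot vanish on an initial interval.
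So $m_k>0$ for all large $k$.
The first case then shows that $m$ is constant on an initial interval, and therefore zero there.
This is a contradiction.
\end{proof}

\section{Coulomb Friction}\label{sec:friction}

In this section we show that any small amount of friction destroys existence even when the walls are perpendicular.
We first state the model and its elementary consequences, and then construct the force.

\subsection{A Point Mass in the Corner of a Room}
A unit mass moves in $\{x\in\R^3:x_1\ge0,\ x_2\ge0\}$.
Both walls are plastic and have friction coefficient $\mu$.
We call the line $x_1=x_2=0$ the \emph{edge}.
Following Moreau~\cite{Moreau} and Stewart~\cite{Stewart98,Stewart00}, a \emph{solution} is a Lipschitz curve in this domain whose velocity $v$ has bounded variation and satisfies
\begin{equation}\label{eq:fric}
dv=f\,dt+\sum_{j=1}^2(\be_j+\beta_j)\,d\lambda_j .
\end{equation}
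Here the measures $\lambda_j$ are nonnegative, and at $\lambda_j$--almost every time
\begin{equation}\label{eq:coulomb}
x_j=0,\qquad v_j^+=0,\qquad \beta_j\cdot\be_j=0,\qquad|\beta_j|\le\mu,\qquad\beta_j\cdot v^+=-\mu|v^+| .
\end{equation}
Thus $\beta_j=-\mu v^+/|v^+|$ unless $v^+=0$.
Impulses are permitted at any time, with or without a collision.
We assume $0<\mu<1$.
This is exactly the range in which the total friction cone at the edge is pointed, the usual hypothesis that excludes jamming.

\begin{lemma}[effect of the walls]\label{lem:fric}
Every solution has the following properties.
\begin{enumerate}
\item[(a)] For each $i$ and each sign, $\max\{\pm v_i,0\}$ increases over an interval by at most $\int\max\{\pm f_i,0\}\,dt$.
In particular, a gap $x_j$ that has closed stays closed while $f_j\le0$.
\item[(b)] $d(v_1+v_2)\ge(f_1+f_2)\,dt+(1-\mu)\,d(\lambda_1+\lambda_2)$.
\item[(c)] Suppose $v_3^->\mu(|v_1^-|+|v_2^-|)/(1-\mu)$ at some time.
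Let $\Lambda$ be the sum of $|v_j^-|$ over the active walls, and let $\tilde v$ be $v^-$ with those components set to zero.
Then $v^+=(1-\mu\Lambda/|\tilde v|)\,\tilde v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:coulomb}, the $i$-th component of the reaction is nonpositive on $\{v_i^+>0\}$ and nonnegative on $\{v_i^+<0\}$.
So (a) follows from Lemma~\ref{lem:one}.
Part (b) follows from $|\beta_j|\le\mu$.

For (c), let $\Lambda_j$ be the normal impulses.
If $v^+=0$, then (b) gives $\Lambda_1+\Lambda_2\le(|v_1^-|+|v_2^-|)/(1-\mu)$, which is too small for friction to cancel $v_3^-$.
So $v^+\ne0$, and
\[
\big(1+\mu(\Lambda_1+\Lambda_2)/|v^+|\big)\,v^+=v^-+\Lambda_1\be_1+\Lambda_2\be_2 .
\]
For an active wall, the conditions $v_j^-\le0\le v_j^+$ and $\Lambda_jv_j^+=0$ force $\Lambda_j=|v_j^-|$.
\end{proof}

\subsection{Nonexistence of Solutions}

\begin{theorem}[frictional corner]\label{thm:friction}
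For every $\mu\in(0,1)$ there are smooth functions $F_0,F_1:\R\to\R^3$ such that, with the force
\[
f(t,x)=F_0(t)+x_3\,F_1(t),
\]
the problem~\eqref{eq:fric}--\eqref{eq:coulomb} has no solution from rest at the origin on any interval $[0,T)$, $T>0$.
\end{theorem}
\begin{proof}
Fix $\nu>2\mu/(1-\mu)$ and put
\[
\theta=1-\frac{\mu}{\sqrt{1+\nu^2}},\qquad V^*=\theta(\nu-\mu),\qquad V^0=\nu-2\mu .
\]
Then $0<V^0<V^*$.
We will see that a mass thrown at the edge with velocity $(-1,-1,\nu)$ leaves along the edge with speed $V^0$ if it hits exactly, and with speed $V^*$ if it misses on either side.
Its position along the edge will record the difference.

\emph{Construction.}
We use the cycles of Section~\ref{sec:cycles}.
Let $P_1,P_2,P_3\ge0$ be nonzero smooth functions supported in three consecutive disjoint subintervals $I_1,I_2,I_3$ of $(0,\frac12)$.
Let $X:[0,1]\to\R^3$ be smooth and such that:
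\begin{itemize}
\item $X=0$ on $[0,\frac12]$, and $X_3=0$ on $[0,\frac34]$;
\item $X_1,X_2>0$ on $(\frac12,\frac78)$, with $X_1'',X_2''\ge0$ just after $\frac12$;
\item $X_1(\frac78)=X_2(\frac78)=0$, and $X'=(-1,-1,\nu)$ on $[\frac{13}{16},1]$.
\end{itemize}
Let $B$ be smooth, zero on $[0,\frac58]$, and one on $[\frac34,1]$.
In cycle $k$ the force has profile
\[
X''-P_1\be_1-P_2\be_2-P_3(\be_1+\be_2)+(x_3-h_k^*)\,B''\be_1 .
\]
In the last term $x_3$ is measured in the original units, and the constants $h_k^*\to0$ are defined below.
This force has the required form.

Suppose a solution exists.
By Lemma~\ref{lem:fric}(a) it satisfies~\eqref{eq:enter}.
We follow it through cycle $k$, for $k$ large.

\emph{Step 1: the mass comes to rest on the edge.}
Up to the end of $I_1$ we have $v_2=o(1)$, by Lemma~\ref{lem:fric}(a).
If $x_1>0$ throughout $I_1$, then $\lambda_1=0$ there, so $d\lambda_2=dv_2$ has mass $o(1)$.
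Then $v_1=-\int P_1+o(1)$, which makes $x_1$ negative.
So gap 1 closes during $I_1$, and it stays closed until $\tau=\frac12$.

If $x_2>0$ throughout $I_2$, then $\lambda_2=0$ and $d\lambda_1=dv_1=0$ there.
Then $v_2=-\int P_2+o(1)$, which is again impossible.
So the mass reaches the edge, with $v_3=o(1)$, and stays on it until $\tau=\frac12$.

While the mass is on the edge, Lemma~\ref{lem:fric}(b) shows that the $\lambda_j$ have no atoms.
As long as $v_3\ne0$, friction is parallel to the edge, so $d\lambda_j=-f_j\,d\tau$, and $|v_3|$ decreases at rate $\mu|f_1+f_2|$.
Once $v_3=0$, it stays zero by Lemma~\ref{lem:fric}(a).
Hence the mass is at rest at $\tau=\frac12$, at a point $(0,0,h_k)$ in the original units.

If the mass enters the cycle already on the edge, with speed $V\ge0$ in the original units, then it slides forward a distance $D_k(V)$ before stopping.
By the preceding paragraph, $D_k$ is a nondecreasing function determined by $P_1,P_2,P_3$.
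We can now define
\[
h_k^*=\sum_{j>k}\Big(\eps_j\delta_j\big(X_3(\tfrac78)+\tfrac18V^*\big)+D_{j-1}(\eps_jV^*)\Big),\qquad b_k=h_k-h_k^* .
\]
Both $h_k$ and $h_k^*$ tend to zero, so $b_k\to0$.

\emph{Step 2: the throw.}
Just after $\tau=\frac12$ we have $f_1,f_2\ge0$.
Lemma~\ref{lem:fric}(a) gives $v_1+v_2\le\int(f_1+f_2)$, and then (b) gives $\lambda_1=\lambda_2=0$.
So the mass lifts off freely.
Since $x_3=h_k$ on the support of $B''$, its displacement from $(0,0,h_k)$ is $X+b_kB\be_1$ in cycle units, until the next contact.
The force vanishes on $[\frac{13}{16},1]$.

If $b_k=0$, the mass hits the edge at $\tau=\frac78$.
By Lemma~\ref{lem:fric}(c) it leaves with velocity $(0,0,V^0)$.

If $b_k>0$, it hits wall 2 alone at $\tau=\frac78$ and leaves with velocity $\theta(-1,0,\nu)$.
It slides along wall 2, where $d\lambda_2=dv_2=0$, and reaches the edge a time $b_k/\theta$ later.
By Lemma~\ref{lem:fric}(c) it leaves with velocity $(0,0,V^*)$.

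If $b_k<0$, the same happens with the walls exchanged, starting at $\tau=\frac78+b_k$.

In each case the mass then stays on the edge, and by Lemma~\ref{lem:fric}(b) it moves at constant speed until the cycle ends.

\emph{Step 3: the recursion.}
Comparing $h_{k-1}-h_k$ with $h_{k-1}^*-h_k^*$, we find
\[
\begin{aligned}
b_{k-1}&\le-\tfrac18\eps_k\delta_k(V^*-V^0)<0&&\text{if }b_k=0,\\
|b_{k-1}-b_k|&\le C\eps_k\delta_k|b_k|&&\text{if }b_k\ne0 .
\end{aligned}
\]
In both cases $b_{k-1}\ne0$ when $k$ is large.
So there is $k_0$ such that the second estimate holds for all $k\ge k_0$, and
\[
0<|b_{k_0}|\le|b_k|\prod_{j}(1+C\eps_j\delta_j)\qquad(k>k_0).
\]
The product converges and $b_k\to0$, a contradiction.
\end{proof}

\section{Flow Through Non--Obtuse Corners}\label{sec:flow}

In this section we return to frictionless systems, with $e=0$ and Moreau's law.
Section~\ref{sec:sampled} associates a piecewise--constant system with a non--obtuse corner.
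Section~\ref{sec:bder} shows that this system gives the first--order approximation of the flow, and Section~\ref{sec:dich} states the resulting dichotomy.

\subsection{The Sampled System}\label{sec:sampled}
Suppose a contact--free trajectory arrives at time $0$ at a configuration $\rho$ where $n$ walls are active, with gap velocity $w<0$.
Put $G_0=G(\rho)$ and assume that its off--diagonal entries are nonpositive.
Then every principal submatrix of $G_0$ has an inverse with nonnegative entries~\cite{CPS}.

For $S\subset\{1,\dots,n\}$, let $\Lambda_S=-(G_0)_{SS}^{-1}w_S>0$, extended by zero outside $S$, and put
\[
V_S=w+G_0\Lambda_S .
\]
Then $(V_S)_j=0$ for $j\in S$, and $(V_S)_j\le w_j<0$ for $j\notin S$.
In particular, Moreau's law brings all $n$ gaps to rest.

Given $\xi\in\R^n$, let $\bar X(\tau)$ equal $\xi+\tau w$ for very negative $\tau$ and move with velocity $V_S$, where $S$ is the set of gaps that have already closed.
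The gaps close at times $\tau_1\le\dots\le\tau_n$, with ties broken arbitrarily.
This gives a chain $\emptyset=S_0\subset\dots\subset S_n$.
For each of the $n!$ chains, the $\tau_i$ are linear functions of $\xi$ on a closed polyhedral cone.
With $\bar Y(\tau)=\int_{-\infty}^\tau\Lambda_S$ we have
\begin{equation}\label{eq:lcp}
\bar X=\xi+\tau w+G_0\bar Y\ge0,\qquad\bar Y\ge0,\qquad\bar X\cdot\bar Y=0 .
\end{equation}
Since $G_0$ is positive definite, this complementarity problem has a unique solution~\cite{CPS}.
So $\bar X$ does not depend on how ties are broken.
A projection formula of this kind is familiar from the theory of sticky particles~\cite{NS}.

In adapted coordinates, reactions do not affect $\zeta=(z,(Mv)_z)$.
This variable is therefore Lipschitz and obeys a smooth equation
\[
\dot\zeta=H(t,x,\dot x,\zeta).
\]
Let $\zeta^*$ be its value at the impact, and put $H_0(V)=H(0,0,V,\zeta^*)$.
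We define the \emph{saltation map}
\begin{equation}\label{eq:K}
K(\xi)=\sum_{i=1}^n\tau_i(\xi)\,\big(H_0(V_{S_{i-1}})-H_0(V_{S_i})\big).
\end{equation}
For $R>\max_i|\tau_i|$ we have
\[
K(\xi)=\int_{-R}^RH_0(\bar X')\,d\tau-RH_0(w)-RH_0(0).
\]
So $K$ is well defined.
It is continuous and piecewise--linear, with at most $n!$ pieces.

\subsection{B--Derivative at a Simultaneous Touchdown}\label{sec:bder}
Write $u_x=-G(q)\,p(t,x,\dot x,\zeta)$.
We say that the impact is a \emph{touchdown} if $p_0=p(0,0,0,\zeta^*)>0$, that is, if every contact bears a positive load afterwards.
Let $\Psi_T$ be the time--$T$ map of the stance equation $\dot\zeta=H(t,0,0,\zeta)$.

Fix a small $T>0$ and perturb the state at time $-T$ by $\delta\,\varpi$, where $|\varpi|=1$.
If the walls were absent, the perturbed trajectory would have, at time $0$,
\[
x=\delta\xi+o(\delta),\qquad\zeta=\zeta^*+\delta\zeta_0+o(\delta).
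\]
Here $(\xi,\zeta_0)$ is a linear function of $\varpi$, given by the classical variational equation.

\begin{theorem}[B--derivative at touchdown]\label{thm:salt}
At a touchdown with $w<0$ and $G_{ij}(\rho)\le0$ for $i\ne j$, every Moreau motion on $[-T,T]$ from the perturbed state satisfies, for $\delta$ small,
\[
x(T)=\dot x(T)=0,\qquad
\zeta(T)=\Psi_T(\zeta^*)+\delta\,D\Psi_T(\zeta^*)\big(\zeta_0+K(\xi)\big)+o(\delta),
\]
uniformly in $\varpi$ and in the choice of motion.
\end{theorem}
\begin{proof}
It suffices to consider sequences along which $\delta\to0$ and $\varpi$ converges.
Choose $R$ so large that $|\tau_i|<R/2$ for all $i$ and $\varpi$, and consider the window $|t|\le R\delta$.
There is no contact before the window.

\emph{Step 1: closed gaps stay nearly closed.}
In the window, velocities are bounded by Lemma~\ref{lem:speed}(a), and $G(q)=G_0+O(\delta)$.
So the total impulse is bounded, and
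\[
d\dot x=G_0\,d\lambda+dr,
\]
where $r$ has total variation $O(\delta)$.
On $\{\dot x_j>0\}$, wall $j$ does not act, and the other walls contribute a nonpositive amount to $(G_0\,d\lambda)_j$.
By Lemma~\ref{lem:one}, $\dot x_j\le C\delta$ throughout the window.
Hence $x_j\le C\delta^2$ from the first contact with wall $j$ to the end of the window.

\emph{Step 2: convergence to the sampled system.}
Put $X(\tau)=x(\delta\tau)/\delta$ and $Y(\tau)=\int_{-R}^\tau\lambda([-R\delta,\delta\tau'])\,d\tau'$.
Then $X=\xi+\tau w+G_0Y+o(1)$ with $X,Y\ge0$.
By Step 1, $X_j\le C\delta$ wherever $Y_j>0$.
These functions are uniformly Lipschitz, and every uniform limit solves~\eqref{eq:lcp}.
So $(X,Y)\to(\bar X,\bar Y)$.
Each $Y_j$ is convex, so $Y'\to\bar Y'$ almost everywhere.
Therefore $\dot x(\delta\tau)\to\bar X'(\tau)$ almost everywhere and boundedly.
Integrating the equation for $\zeta$ over the window gives
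\begin{equation}\label{eq:window}
\zeta(R\delta)=\zeta^*+\delta\big(\zeta_0+K(\xi)+RH_0(0)\big)+o(\delta).
\end{equation}

\emph{Step 3: stance.}
Since $\bar Y(R/2)>0$, every wall has been touched by time $R\delta/2$.
On $[R\delta/2,R\delta]$ we thus have $0\le x_j\le C\delta^2$ and $\dot x_j\le C\delta$ for all $j$.
The mean of $\sum_j\dot x_j$ over this interval is at least $-C\delta$.
So there is a time $t_1$ in it with $|\dot x(t_1)|\le C\delta$.

By Lemma~\ref{lem:speed}(a), $\dot x$ remains $O(\delta)$ for a further time $O(\delta)$, during which $p$ is close to $p_0$.
Lemma~\ref{lem:settle} then gives $x=\dot x=0$ at a time $O(\delta)$.
If $T$ is small, the same lemma, applied on short intervals, keeps $x=0$ up to time $T$.
After time $R\delta$, then, $\zeta$ obeys the stance equation up to a total error $O(\delta^2)$.
Together with~\eqref{eq:window} this proves the formula.
\end{proof}

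Formula~\eqref{eq:K} is the rigid--contact counterpart of the saltation formula of~\cite{BSKR,CRB}.
The theorem allows feet to lift and strike again during the transient; such events do not contribute at first order.
We do not claim uniqueness of the perturbed motion, only that all perturbed motions agree to first order.

\subsection{A Dichotomy}\label{sec:dich}
We use the following theorem of Paoli~\cite{Paoli10}.
Suppose the data are smooth, the active gradients are independent, and $G_{ij}\le0$ wherever two distinct walls $i$ and $j$ are both active.
Then from every admissible initial state there is a motion obeying Moreau's plastic law on some time interval.

\begin{corollary}[dichotomy for plastic impacts]\label{cor:dich}
For a smooth frictionless system with $e=0$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] No two walls are obtuse at any configuration.
Then Moreau motions exist locally for every smooth force and every admissible initial state, also after free masses are adjoined.
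Moreover, the flow is B--differentiable through every touchdown in the sense of Theorem~\ref{thm:salt}.
\item[(b)] Two walls are obtuse at some configuration.
Then, once a free mass is adjoined, no regular impact law admits motions for all smooth forces.
If the system is flat, no impact law at all does so, even with no mass adjoined and with forces that depend only on time.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is Paoli's theorem together with Theorem~\ref{thm:salt}.
In (b), independence of the gradients provides a nearby configuration at which only the two obtuse walls are active.
Theorems~\ref{thm:wedge} and~\ref{thm:order} apply there.
\end{proof}

\section{Applications}\label{sec:app}

We now check the hypotheses for two standard mechanisms.

\subsection{A Planar Body With Two Feet}
A rigid body of mass $m_0$ and moment of inertia $I$ has two point feet at distance $\ell$ on either side of its center of mass.
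It moves above a frictionless plastic floor.
With height $y$ and pitch $\vartheta$, the constraints are $y\pm\ell\sin\vartheta\ge0$.
When both feet are down,
\[
G_{12}=\frac1{m_0}-\frac{\ell^2}{I}.
\]
If $I\le m_0\ell^2$, an impact on one foot does not lift the other, and we are in case (a) of Corollary~\ref{cor:dich}.
Motions always exist, and a flat landing under load has the B--derivative of Theorem~\ref{thm:salt}.
The result of~\cite{PB} applies only when $I=m_0\ell^2$.

If $I>m_0\ell^2$, we are in case (b).
For every regular rule for the flat landing there is a smooth feedback law, with one internal state, under which the body has no motion.

\subsection{Newton's Cradle}
For three equal balls on a line, the normalized matrix $G$ has off--diagonal entry $-\frac12$.
Put $h=(1+e)/2$ and $w=(-1,-1)$.
Starting with wall 1, the successive gap velocities are
\[
(e,\,-1-h),\qquad\big(e-h-h^2,\ e(1+h)\big),\qquad(A_1,A_2),
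\]
where $A_1=e(h+h^2-e)$ and $A_2=(e-h^2)(1+h)+eh$.
One finds
\[
8A_2=-e^3+3e^2+9e-3,\qquad A_1-A_2=\tfrac34h(1-e)^2 .
\]
Both are positive for $\frac13\le e<1$.
So $o^1=(A_1,A_2)$, by symmetry $o^2=(A_2,A_1)$, and these differ.
By Theorem~\ref{thm:order}, in this range of $e$ no regular law for the three--ball collision admits motions for all smooth forces, once a free mass is adjoined.

\section{Discussion}\label{sec:disc}

For event--selected vector fields, the order of nearly simultaneous events changes only the derivative of the flow~\cite{BSKR}.
For rigid contact it can change the outcome, and we have shown that this is enough to destroy existence.
Discontinuous dependence is therefore more than a loss of predictability that can be managed by choosing a convention at corners.
In particular, no time--stepping scheme can converge, for all smooth data, to solutions of the multi--contact Moreau--Stewart equations, since there may be no solution to converge to.

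Lemma~\ref{lem:forced} also shows what a consistent model must contain.
A model of the obtuse wedge whose solutions are weak motions, and exist for all smooth forces, must allow two different outcomes from the same incoming state.
Set--valued impact models, such as that of Halm and Posa~\cite{HP}, are usually motivated by uncertainty about the order of impacts.
They are also required for existence.

Our results have limits.
The forces we construct are special: without friction, every analytic force admits a solution~\cite{Ballard}.
The theorems concern what a model can guarantee for arbitrary smooth inputs, not what happens for a typical input.
We have not treated perfectly elastic impacts, for which the settling argument is unavailable.
Finally, our frictional example is not analytic, and we do not know whether the multi--contact Moreau--Stewart equations always have solutions when all data are analytic.

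\end{document}
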